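\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\begin{document}

\title{Type II singularities in flame propagation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every dimension $n\ge2$ a classical solution of the parabolic Bernoulli problem can develop a singularity that is not of Type I. This answers a question of Liu, Munoz and Zhao. The main step is to prove that receding self-similar flames in the plane are convex.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper concerns singularities of the parabolic Bernoulli problem
\begin{equation}\label{eq}
\begin{cases}u_t=\Delta u &\text{ in $\Omega_t=\{u(\cdot,t)>0\}\subset\R^n$,}\\ |\nabla u|=1 &\text{ on $\partial\Omega_t$,}\end{cases}
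\end{equation}
which models a premixed flame with high activation energy \cite{CV}. The boundary of $\Omega_t$ moves with inward normal velocity $H-u_{\nu\nu}$, where $H$ is the sum of its principal curvatures and $\nu$ is the outer normal. Thus \eqref{eq} is a curvature flow with a nonlocal term.

Let $T$ be the first singular time of a classical solution. A singular point $x_0$ is of \emph{Type I} if for some $\delta>0$
\begin{equation}\label{typeI}
\sup\left\{\sqrt{T-t}\,|D^2u(x,t)|:\ x\in\Omega_t\cap B_\delta(x_0),\ T-\delta^2<t<T\right\}<\infty.
\end{equation}
This is the rate of the self-similar solutions $\sqrt{T-t}\,U(x/\sqrt{T-t})$, whose \emph{profiles} satisfy
\begin{equation}\label{profile}
\begin{cases}\Delta U-\frac12x\cdot\nabla U+\frac12U=0 &\text{ in $\Omega=\{U>0\}$,}\\ |\nabla U|=1 &\text{ on $\partial\Omega$.}\end{cases}
\end{equation}

Radial singularities were studied in \cite{CV,GHV}, and their stability in \cite{BHL}. Daskalopoulos-Lee \cite{DL} showed that concave solutions stay smooth until they vanish. Recently Liu-Munoz-Zhao \cite{LMZ}, building on \cite{We,AW}, proved that blow-ups at a Type I point are self-similar, and classified the radial profiles. They left open whether a classical solution can develop a singularity that is not of Type I. We show that it can, even under the condition
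\begin{equation}\label{rec}
\Delta u_0<0\ \text{ and }\ |\nabla u_0|\le1\ \text{ in $\overline{\Omega_0}$}.
\end{equation}
We call such data \emph{receding}, since the first inequality makes the flame move inward at the initial time.

Our starting point is an idea of Caffarelli-Yu \cite{CY}, who treated a planar flow driven by curvature and a capacity potential. They compared the flow with its own translate in time to see that an inward velocity remains inward, and then drew their estimates from the geometry of nested domains. For \eqref{eq}, monotonicity in time was already used in \cite{CV}. Here it keeps different parts of the free boundary apart, restricts the possible blow-ups, and prevents a neck from healing.

It helps to recall the situation for the mean curvature flow, where the analogue of \eqref{rec} is mean convexity. If a dumbbell is deformed into a sphere, some intermediate surface neither pinches its neck nor becomes convex, and its curvature blows up faster than the Type I rate. This picture is due to Hamilton. It was confirmed by Altschuler-Angenent-Giga \cite{AAG}, see also \cite{AV}, and it is mentioned in \cite{LMZ} as a possible mechanism for flames. The known tools are Sturm's theorem for surfaces of rotation and the classification of mean convex shrinkers \cite{H,CM}. Neither transfers directly to \eqref{eq}. A non-radial flame is not described by an equation in one space variable, and the quotient $D^2U/\Delta U$ used in the classification satisfies a boundary condition of the wrong sign. Our main result is the following:

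\begin{thm}\label{main}
For every $n\ge2$ there is a solution of \eqref{eq} on a finite interval $[0,T)$, with $\Omega_t$ bounded and connected, such that
\begin{enumerate}
\item $\partial\Omega_t$ is smooth, and $u$ is smooth up to $\partial\Omega_t$, for $0\le t<T$;
\item $u_t<0$ and $|\nabla u|\le1$ in $\overline{\Omega_t}$;
\item for some $x_0\in\R^n$ the supremum in \eqref{typeI} is infinite for every $\delta>0$.
\end{enumerate}
\end{thm}

In the plane $\Omega_t$ is a topological disc. For $n\ge3$ it is obtained by rotating such a disc about an axis. The classification of shrinkers is replaced by a second theorem:

\begin{thm}\label{class}
Let $\Omega\subset\R^2$ be a nonempty open set that lies on one side of its smooth boundary. Let $U\in C^\infty(\overline\Omega)$ solve \eqref{profile}, with $|\nabla U|\le1$ and with bounded second and third derivatives. If $\Delta U\le0$, then one of the following holds:
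\begin{enumerate}
\item $U=(x\cdot e)^+$ for a unit vector $e$;
\item $\Omega$ is a strip containing the origin, and $U$ is constant along the strip;
\item $\Omega$ is bounded and convex, and $D^2U<0$ in $\overline\Omega$.
\end{enumerate}
\end{thm}

The new observation is that the bad boundary term is the flux of a divergence-free field, built from the rotation of the eigenvectors of $D^2U$. Once this term is moved to the interior, it is absorbed by a sum of squares. Our argument does not determine the exact blow-up rate in Theorem \ref{main}. It also does not decide, or need, whether the profile in the last case of Theorem \ref{class} is radial.

Section 2 collects the local theory, some boundary identities and a monotonicity formula. In Section 3 we show that \eqref{rec} is preserved, and deduce that the free boundary does not approach itself. Section 4 proves Theorem \ref{class}. In Section 5 we describe two kinds of behavior that are stable under perturbation and exclude each other. In the last section we show that every Type I solution in our class exhibits one of them, which gives Theorem \ref{main}.

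\section{Preparatory results}
Fix $\alpha\in(0,1)$. A \emph{datum} is a bounded connected $C^{2,\alpha}$ domain $\Omega_0$ with a function $u_0\in C^{2,\alpha}(\overline{\Omega_0})$ that is positive in $\Omega_0$ and satisfies $u_0=0$, $|\nabla u_0|=1$ on $\partial\Omega_0$. Two data are close if their graphs are $C^{2,\alpha}$-close. Solutions are extended by zero, and derivatives on the free boundary are taken from inside.

The first two propositions are standard; see \cite{BL} for the local theory of \eqref{eq}. We recall how they follow from the Schauder estimates.

\begin{prop}\label{local}
Each datum has a unique solution on a maximal interval $[0,T)$. It is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$, and smooth up to the boundary for $t>0$. If $t<T$, the solutions with nearby data exist beyond time $t$, and their values at time $t$ depend continuously on the data.
\end{prop}

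\begin{proof}
Take a smooth pair $(\Omega_*,u_*)$ whose graph is $C^2$-close to that of $u_0$, and define $w$ on the fixed domain $\overline{\Omega_*}$ by
$$u\big(y-w(y,t)\nabla u_*(y),t\big)=\big(1+w(y,t)\big)u_*(y).$$
Since $u_*+|\nabla u_*|^2>0$, this is a change of unknown as long as $w$ is small in $C^1$. It turns \eqref{eq} into
$$w_t=a^{ij}(y,w,\nabla w)w_{ij}+f(y,w,\nabla w)\ \text{ in $\Omega_*$},\qquad G(y,w,\nabla w)=0\ \text{ on $\partial\Omega_*$},$$
with smooth coefficients. At $w=0$ we have $a^{ij}=\delta^{ij}$, and $\partial G/\partial(\nabla w)$ is a nonzero multiple of the normal. The linearized problem is therefore uniquely solvable in parabolic H\"older spaces \cite[Theorem IV.5.3]{LSU}. Short time existence, uniqueness and continuous dependence follow by the contraction principle \cite[Section 8.5]{Lu}, and smoothness by differentiating the equation. Finitely many choices of $u_*$ cover $[0,t]$.
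\end{proof}

\begin{prop}\label{est}
Suppose that for $t\in[t_0-Q^{-2},t_0]$ we have $|D^2u|\le Q$ in $\Omega_t$, and that $\Omega_t$ has an exterior tangent ball of radius $1/Q$ at each boundary point. Then it has interior tangent balls of the same radius, and $|D^ju|\le C(n,j)Q^{j-1}$ in $\overline{\Omega_{t_0}}$ for all $j\ge2$.
\end{prop}

\begin{proof}
By scaling let $Q=1$. The interior balls come from Taylor's formula along rays issuing from a boundary point. Since $|u_t|\le\sqrt n$, the gradient is Lipschitz in $x$ and H\"older in $t$. So in a neighborhood of fixed size of a boundary point, the level sets of $u$ are graphs $x_n=h(x',u,t)$. The function $h$ solves a uniformly parabolic equation in a half cylinder, with coefficients depending smoothly on $\nabla h$ and with the oblique condition $h_u^2=1+|\nabla'h|^2$. As $\nabla h$ is H\"older continuous, Schauder estimates \cite[Chapter IV]{Li} bound all derivatives of $h$. Away from the boundary we use interior estimates for the caloric function $D^2u$.
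\end{proof}

Consequently, a sequence of solutions that satisfies these hypotheses uniformly, and whose free boundaries meet a fixed ball, has a subsequence converging to a solution of \eqref{eq}. The convergence is locally smooth up to the boundary.

We write
$$W=-D^2u,\qquad S=\tr W=-u_t,$$
and let $A=\nabla\nu$ be the second fundamental form of $\partial\Omega_t$. The inward normal velocity is $S$. Stationary versions of the next identities appear in \cite{JS}.

\begin{prop}\label{bdry}
On $\partial\Omega_t$ we have $W\nu=a\nu$ with $a=\frac12\partial_\nu|\nabla u|^2$, and $W=A$ on the tangent space. For every tangent vector $\tau$,
\begin{equation}\label{bd}
\partial_\nu S=aS,\qquad \partial_\nu W_{\tau\tau}=aA(\tau,\tau)-|A\tau|^2,\qquad \partial_\nu W_{\nu\nu}=a^2+|A|^2.
\end{equation}
In these derivatives $\tau$ and $\nu$ are held fixed.
\end{prop}

\begin{proof}
If $f$ is constant on the free boundary, then there
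$$f_\tau=0,\qquad f_{\tau\tau}=A(\tau,\tau)\,\partial_\nu f,\qquad f_t=S\,\partial_\nu f.$$
Taking $f=u$, for which $\nabla u=-\nu$, gives $W_{\tau\tau}=A(\tau,\tau)$. For $f=\frac12|\nabla u|^2$ we have $\nabla f=W\nu$, $f_t=\partial_\nu S$ and $f_{\tau\tau}=|W\tau|^2+\partial_\nu W_{\tau\tau}$. This gives $W\nu=a\nu$ and the first two identities in \eqref{bd}. The third follows by subtracting the tangential trace of the second from the first.
\end{proof}

Finally we recall Weiss's monotonicity formula \cite{We}. Set
$$L=\Delta-\tfrac12y\cdot\nabla,\qquad \gamma=(4\pi)^{-n/2}e^{-|y|^2/4}.$$
For $x_0\in\R^n$ and $0<t<t_0\le T$ define
\begin{equation}\label{resc}
\hat u(y,s)=\frac{u(x_0+\sqrt{t_0-t}\,y,t)}{\sqrt{t_0-t}},\qquad s=-\log(t_0-t),
\end{equation}
$$\Theta_{x_0,t_0}(t)=\int_{\{\hat u>0\}}\left(|\nabla\hat u|^2+1-\tfrac12\hat u^2\right)\gamma\,dy.$$

\begin{prop}\label{weiss}
We have $\frac{d}{ds}\Theta_{x_0,t_0}=-2\int_{\{\hat u>0\}}\hat u_s^2\,\gamma\,dy$. For $\hat u=(y\cdot e)^+$ the value of $\Theta$ is $\frac12$. In particular, if $t_0<T$ and $x_0\in\partial\Omega_{t_0}$, then $\Theta_{x_0,t_0}(t)\to\frac12$ as $t\to t_0$.
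\end{prop}

\begin{proof}
We have $\hat u_s=L\hat u+\frac12\hat u$, and the rescaled boundary has outward velocity $\hat u_s$. Its motion contributes the boundary integral of $2\hat u_s\gamma$, and integration by parts contributes that of $-2\hat u_s\gamma$. The remaining term is the stated one. The value $\frac12$ is a Gaussian integral.
\end{proof}

\section{Preservation of the receding condition}
From now on all data satisfy \eqref{rec}. We follow the time-shift argument of \cite{CY}.

\begin{thm}\label{shift}
For all $t<T$ we have $S>0$ and $|\nabla u|\le1$ in $\overline{\Omega_t}$. Moreover, $T<\infty$.
\end{thm}

\begin{proof}
By continuity $S>0$ for a short time. So for small $\sigma>0$ the solution $w(x,t)=u(x,t+\sigma)$ satisfies $w<u$ on $\overline{\Omega_{t+\sigma}}$ at $t=0$.

Suppose this inequality fails for the first time at some $t>0$. Up to that time $u-w$ is nonnegative and caloric where $w>0$. By the strong maximum principle the contact occurs at a point of $\partial\Omega_{t+\sigma}\cap\partial\Omega_t$. The two domains are tangent there, and the free boundary condition gives $\nabla u=\nabla w$. This contradicts Hopf's lemma.

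Letting $\sigma\to0$ gives $S\ge0$. Since $S$ is caloric and $\partial_\nu S=aS$, the strong maximum principle and Hopf's lemma give $S>0$ up to the boundary. The gradient bound holds because $|\nabla u|^2$ is subcaloric.

Finally, $m(t)=\int u$ satisfies $m'=-|\partial\Omega_t|$. The isoperimetric inequality gives $m\le\|u_0\|_\infty|\Omega_t|\le C|\partial\Omega_t|^{n/(n-1)}$. Hence $m'\le-cm^{(n-1)/n}$, and $T$ is finite.
\end{proof}

Since the domains shrink, the Hessian controls the exterior balls needed in Proposition \ref{est}. We use the two-point function of \cite{An}.

\begin{prop}\label{ext}
There is $Q_0$, depending on the datum, with the following property. If $Q\ge Q_0$ and $|D^2u|\le Q$ for $0\le t\le t_1$, then for these times $\Omega_t$ has an exterior tangent ball of radius $1/Q$ at each boundary point.
\end{prop}

\begin{proof}
For distinct $x,y\in\partial\Omega_t$ let
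$$Z(x,y,t)=\frac{2(y-x)\cdot\nu(x)}{|y-x|^2},$$
and let $Q_0=1+\sup Z(\cdot,\cdot,0)$. We must show $Z\le Q$. Near the diagonal $Z\le Q+o(1)$, since $|A|\le Q$. So if the claim fails, $Z$ attains a maximum greater than $Q$ at some $x\ne y$ and $t\in(0,t_1]$.

Differentiating in $x$ shows that $A+Z\,\mathrm{Id}$ annihilates the tangential part of $y-x$. This matrix is invertible, so $y-x$ is parallel to $\nu(x)$. The open ball with diameter $[x,y]$ lies outside $\Omega_t$, and hence $\nu(y)=-\nu(x)$. Moving $x$ and $y$ with the normal velocity, we find
$$\frac{d}{dt}Z=-\frac{2\,(S(x)+S(y))}{|y-x|^2}<0.$$
This is impossible at the maximum.
\end{proof}

\begin{cor}\label{blow}
The Hessian of $u$ is unbounded on $[0,T)$.
\end{cor}

\begin{proof}
Otherwise, by Propositions \ref{ext} and \ref{est}, the solution converges smoothly to a datum as $t\to T$. Proposition \ref{local} then continues it beyond $T$.
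\end{proof}

\section{Convexity of receding profiles}
This section contains the proof of Theorem \ref{class}. Let
$$W=-D^2U,\qquad\psi=\tr W=\tfrac12(U-x\cdot\nabla U)\ge0.$$
Differentiating \eqref{profile} gives
\begin{equation}\label{LW}
L\nabla U=0,\qquad LW=\tfrac12W,\qquad\nabla\psi=\tfrac12Wx.
\end{equation}
Proposition \ref{bdry} applies to the self-similar solution, with $S=\psi$, and $a\ge0$ because $|\nabla U|\le1$. The boundary is not empty, since otherwise $0=\int LU\,\gamma=-\frac12\int U\gamma$.

The inequality $\psi\ge0$ says that $U(\sigma x)/\sigma$ is nonincreasing in $\sigma>0$. Hence the origin is in the closure of every component of $\Omega$. As $\Omega$ lies on one side of its boundary, it is connected. By the strong maximum principle and Hopf's lemma, either $\psi\equiv0$ or $\psi>0$ in $\overline\Omega$. In the first case $U$ is homogeneous of degree one and smooth up to the origin, so $U=(x\cdot e)^+$.

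For the rest of this section we assume $\psi>0$. In particular $U(0)=2\psi(0)>0$.

\begin{prop}\label{convex}
We have $W\ge0$ in $\overline\Omega$.
\end{prop}

\begin{proof}
Set $B=W/\psi$ and $\mu=\psi^2\gamma$, and write $\dv_\mu Y=\mu^{-1}\dv(\mu Y)$. Then $\tr B=1$, and \eqref{LW} gives
\begin{equation}\label{B}
\dv_\mu\nabla B=0,\qquad\nabla\log\psi=\tfrac12Bx.
\end{equation}
Let $b\le1-b$ be the eigenvalues of $B$, and put $\beta=1-2b$.

\emph{Step 1: equations in an eigenframe.} On the relatively open set $\{b<\frac12\}$ choose locally smooth unit eigenvectors $e_1,e_2$ for $b$ and $1-b$. Subscripts refer to this frame. Define $\omega_k$ by $\partial_ke_2=\omega_ke_1$, and let
$$V=\omega_1e_2-\omega_2e_1,\qquad\bar x=x_2e_2-x_1e_1.$$
These fields do not depend on the signs of $e_1,e_2$. Locally $V$ is the rotated gradient of the angle of $e_2$, so $\dv V=0$. Since $\nabla\log\mu=(B-\frac12)x=\frac\beta2\bar x$, we obtain
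\begin{equation}\label{divV}
\dv_\mu V=\tfrac\beta2\,\bar x\cdot V.
\end{equation}
We have
$$\partial_kB=b_k(e_1\otimes e_1-e_2\otimes e_2)+\beta\omega_k(e_1\otimes e_2+e_2\otimes e_1).$$
Thus the $(1,1)$ entry of the first equation in \eqref{B} reads
\begin{equation}\label{Lb}
\dv_\mu\nabla b=-2\beta|V|^2.
\end{equation}
The tensor $\psi^{-1}(\partial_kW)_{ij}=(\partial_kB)_{ij}+\frac12(Bx)_kB_{ij}$ is symmetric in all three indices. This gives
$$\beta\omega_1=b_2+\tfrac12b(1-b)x_2,\qquad\beta\omega_2=-b_1+\tfrac12b(1-b)x_1,$$
that is,
\begin{equation}\label{cod}
\beta V=\nabla b+\tfrac12b(1-b)\,\bar x.
\end{equation}

\emph{Step 2: a field with positive divergence.} Define
$$X=b\nabla b+b^2V\ \text{ on $\{b<0\}$},\qquad X=0\ \text{ elsewhere}.$$
This field is locally Lipschitz in $\overline\Omega$. On $\{b<0\}$ we use \eqref{divV} and \eqref{Lb}, then \eqref{cod} to eliminate $\nabla b\cdot V$, and finally \eqref{cod} to eliminate $V$:
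\begin{align}
\dv_\mu X&=|\nabla b|^2-2b\beta|V|^2+2b\,\nabla b\cdot V+\tfrac12b^2\beta\,\bar x\cdot V\notag\\
&=|\nabla b|^2-\tfrac12b^2\,\bar x\cdot V\notag\\
&=\left|\nabla b-\frac{b^2}{4\beta}\bar x\right|^2+\frac{|b|^3(4-11b+8b^2)}{16\beta^2}|x|^2.\label{sos}
\end{align}
The right side is positive when $b<0$ and $x\ne0$.

\emph{Step 3: the flux vanishes.} On $\partial\Omega$ the normal is an eigenvector of $B$ with eigenvalue $a/\psi\ge0$. So where $b<0$ we may take $e_2=\nu$. If $\kappa$ is the curvature of $\partial\Omega$, then $b=\kappa/\psi$ and $V\cdot\nu=\omega_1=\kappa$. By \eqref{bd},
$$\partial_\nu b=\frac{a\kappa-\kappa^2}{\psi}-\frac{a\kappa}{\psi}=-b\kappa.$$
Hence $X\cdot\nu=0$ on $\partial\Omega$.

\emph{Step 4: integration.} Let $\zeta=\zeta_R$ be a cutoff equal to $1$ on $B_R$, supported in $B_{2R}$, with $|\nabla\zeta|\le2/R$. We have $L\log\psi=\frac12-|\nabla\log\psi|^2$ in $\Omega$ and $\partial_\nu\log\psi=a\ge0$ on $\partial\Omega$. Testing with $\zeta^2\gamma$ gives
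$$\int_\Omega\zeta^2|\nabla\log\psi|^2\gamma\le\int_\Omega(\zeta^2+4|\nabla\zeta|^2)\gamma,$$
so $\nabla\log\psi\in L^2(\Omega,\gamma)$. Since $|b|\le\beta$ on $\{b<0\}$,
$$\psi^2|X|\le C|W|\,\psi|\nabla B|\le C|W|\big(|\nabla W|+|W||\nabla\log\psi|\big).$$
Therefore $\int_\Omega|X|\mu<\infty$. By Step 3,
$$\int_\Omega\zeta\,(\dv_\mu X)\,\mu=-\int_\Omega X\cdot\nabla\zeta\,\mu\to0\quad\text{as $R\to\infty$}.$$
Together with \eqref{sos}, this shows that $\{b<0\}$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Proposition \ref{convex} the connected set $\Omega$ has nonnegative boundary curvature, so it is convex. Since $L|\nabla U|^2=2|W|^2>0$, Hopf's lemma gives $a>0$.

Suppose $\Omega$ is bounded, and let $e$ be a unit vector. The function $W_{ee}\ge0$ solves $LW_{ee}=\frac12W_{ee}$, and it is positive at a boundary point where $\nu=e$. So it is positive in $\Omega$. If $\kappa=0$ at a boundary point with tangent $e$, then $W_{ee}=\partial_\nu W_{ee}=0$ there by \eqref{bd}, contrary to Hopf's lemma. Thus $W>0$ in $\overline\Omega$.

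Suppose $\Omega$ is unbounded. It contains a ray, with direction $e$ say, and $U_e=-\nu\cdot e\ge0$ on $\partial\Omega$. We have $LU_e=0$ in $\Omega$ and $\partial_\nu U_e=aU_e$ on $\partial\Omega$. Integrating against $\gamma$ gives $\int_{\partial\Omega}aU_e\gamma=0$, so $U_e=0$ on $\partial\Omega$. Testing the equation with $U_e\gamma$ now gives $U_e\equiv0$. Hence $U$ is a function of one variable $\xi$. By \eqref{LW}, $U''=-ce^{\xi^2/4}$ with $c>0$. As $U''$ is bounded, $\Omega$ is a strip.
\end{proof}

\section{Concave flames and necks}
We now specify the class of data. If $n=2$, we denote the coordinates by $(r,z)$. If $n\ge3$, we consider functions of $r=|(x_1,\dots,x_{n-1})|$ and $z=x_n$; by uniqueness this symmetry is preserved. In both cases $D_t$ denotes the cross-section of $\Omega_t$ in the $(r,z)$-plane, and
\begin{equation}\label{mer}
u_t=u_{rr}+u_{zz}+\frac kr u_r\ \text{ in $D_t$},\qquad k=n-2.
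\end{equation}
Let $\mathcal A$ be the set of receding data of this form for which $\overline{D_0}$ is a topological closed disc in $\{r>1\}$. The sets $\overline{D_t}$ are then nested closed discs. In this section and the next, points and balls are planar unless stated otherwise, and $W'$ is the restriction of $W$ to the $(r,z)$-plane.

Put $\Lambda=4(k+1)$. We say that $u$ is \emph{strongly concave} at time $t_1$ if $W'>\Lambda\,\mathrm{Id}$ in $\overline{D_{t_1}}$. For $k=0$ the next statement is the preservation of concavity in \cite{DL}.

\begin{prop}\label{conc}
If $u$ is strongly concave at time $t_1$, then $W'>0$ for $t_1\le t<T$.
\end{prop}

\begin{proof}
Let $m(t)=\Lambda-(2k+1)(\Lambda+1)(t-t_1)$ and $t_2=t_1+\frac1{2\Lambda}$. Then $m\ge\Lambda/2$ on $[t_1,t_2]$. We claim that $W'>m\,\mathrm{Id}$ for $t\in[t_1,t_2]$, $t<T$. If not, there is a first time at which $W'e=me$ at some point, for a unit vector $e$. Write $e_r$ for its $r$-component.

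At an interior point, differentiating \eqref{mer} twice gives
$$\Big(\partial_t-\partial_r^2-\partial_z^2-\frac kr\partial_r\Big)(W_{ee}-m)=-\frac{2k}{r^2}e_r^2m-\frac{2k}{r^3}e_r^2u_r-m'>0.$$
This is impossible at a first zero.

At a boundary point the eigenvalues of $W'$ are $a$ and the curvature $\kappa$ of $\partial D_t$. If $a=m$, then $\partial_\nu W_{\nu\nu}>0$ by \eqref{bd}. Otherwise $\kappa=m<a$, and $\partial_\nu W_{\tau\tau}=\kappa(a-\kappa)>0$. Neither can happen at a minimum. This proves the claim.

At time $t_1$ the bounds $W'>\Lambda\,\mathrm{Id}$ and $|\nabla u|\le1$ give $u\le\frac1{2\Lambda}$. The claim gives $-u_t\ge\Lambda-k\ge1$ up to time $t_2$. Hence $T\le t_2$.
\end{proof}

Let $M>1>\varepsilon>0$ be dimensional constants, fixed in the next proof. We say that $u$ is \emph{pinched} at time $t_1$ if there are points $x_0,y^+,y^-$ and $\lambda\in(0,1)$ such that
\begin{itemize}
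\item[(P1)] $u(y^\pm,t_1)>M\lambda$;
\item[(P2)] $u(\cdot,t_1)<\varepsilon\lambda$ in $\overline{B_{2\lambda}(x_0)}$;
\item[(P3)] $y^+$ and $y^-$ lie in different components of $\overline{D_{t_1}}\setminus B_{\lambda/2}(x_0)$.
\end{itemize}

\begin{prop}\label{pinch}
If $u$ is pinched at time $t_1$, then there is no $t\in[t_1,T)$ with $W'\ge0$ throughout $D_t$.
\end{prop}

\begin{proof}
Let $I=[t_1,t_1+\lambda^2]\cap[0,T)$. We first show that
\begin{equation}\label{surv}
u(y^\pm,t)>2\lambda\quad\text{for $t\in I$}.
\end{equation}
Let $\zeta$ be a mollifier of radius $\lambda$ centered at $y^\pm$. Since $|\nabla u|\le1$, we have $|\int u\zeta-u(y^\pm,t)|\le\lambda$. As long as $u(y^\pm,t)>\lambda$, the support of $\zeta$ lies in $D_t$, and \eqref{mer} gives $|\frac d{dt}\int u\zeta|\le C/\lambda$. Thus \eqref{surv} holds with $M=C+4$.

For $t\in I$ the connected set $D_t\subset D_{t_1}$ contains $y^\pm$, so it meets $B_{\lambda/2}(x_0)$ by (P3). It does not contain this ball. Indeed, if it did, any path in $\overline{D_{t_1}}$ from $y^+$ to $y^-$ could be rerouted along the bounding circle, contrary to (P3). Hence the closed curve $\partial D_t$ meets $B_{\lambda/2}(x_0)$. It also leaves $B_\lambda(x_0)$, because $y^\pm\notin B_{2\lambda}(x_0)$. So its length in $B_\lambda(x_0)$ is at least $\lambda/2$.

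Now let $\zeta$ be a standard cutoff equal to $1$ on $B_\lambda(x_0)$ and supported in $B_{2\lambda}(x_0)$. Since $u$ decreases in time, (P2) gives
$$\frac d{dt}\int u\zeta=\int u\Big(\zeta_{rr}+\zeta_{zz}-\Big(\frac{k\zeta}r\Big)_r\Big)-\int_{\partial D_t}\zeta\le C\varepsilon\lambda-\frac\lambda2\quad\text{on $I$}.$$
At time $t_1$ we have $\int u\zeta\le4\pi\varepsilon\lambda^3$. For small $\varepsilon$ this forces $T\le t_1+\lambda^2$. Thus $I=[t_1,T)$.

If $W'\ge0$ in $D_t$ for some $t\in I$, then $D_t$ is convex and $u(\cdot,t)$ is concave in it. By \eqref{surv}, $u>2\lambda$ on the segment $[y^+,y^-]$. This segment meets $B_{\lambda/2}(x_0)$ by (P3), which contradicts (P2).
\end{proof}

Let $\mathcal C\subset\mathcal A$ consist of the data whose solution is strongly concave at some time in $[0,T)$. Let $\mathcal P\subset\mathcal A$ consist of those whose solution is pinched at some time in $[0,T)$.

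\begin{cor}\label{open}
The sets $\mathcal C$ and $\mathcal P$ are disjoint and open in $\mathcal A$.
\end{cor}

\begin{proof}
They are disjoint by Propositions \ref{conc} and \ref{pinch}. Openness follows from Proposition \ref{local}. For (P3), split $\overline{D_{t_1}}\setminus B_{\lambda/2}(x_0)$ into two disjoint compact sets containing $y^+$ and $y^-$. For nearby data the corresponding set lies in a small neighborhood of their union.
\end{proof}

\begin{prop}\label{path}
There is a continuous path in $\mathcal A$ from $\mathcal C$ to $\mathcal P$.
\end{prop}

\begin{proof}
Let $\rho=\frac1{2\Lambda}$, $\xi=r-2$ and $0<\lambda<\rho$. For $\theta\in[0,1]$ define
$$w_\theta=(\rho^2-\xi^2)\big(1-\theta+\theta(\lambda^2+\xi^2)\big)-z^2,\qquad D^\theta=\{w_\theta>0\}.$$
Each $D^\theta$ is a smooth disc in $\{|\xi|,|z|\le\rho\}$, and $\nabla w_\theta\ne0$ on its boundary. In $\overline{D^\theta}$ we have $|\nabla w_\theta|<\frac12$, and the Laplacian in $\R^n$ satisfies $\Delta w_\theta\le2\rho^2-2+2k\rho<0$.

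To meet the free boundary condition we add a thin layer. Set
$$d=\Big((|\nabla w_\theta|^2+w_\theta^2)^{-1/2}-1\Big)w_\theta,\qquad\phi(\sigma)=\tfrac14\big(1-(1-\sigma)_+^4\big),$$
$$u_0^\theta=w_\theta+\delta\,\phi(d/\delta).$$
The function $d$ is smooth in $\overline{D^\theta}$ and positive inside. On the boundary $\nabla d$ is a positive multiple of $\nabla w_\theta$, and $|\nabla w_\theta|+|\nabla d|=1$. So $|\nabla u_0^\theta|=1$ there.

For small $\delta$, uniformly in $\theta$, on $\{d<\delta\}$ we have $|\nabla d|\ge\frac14$ and $|\nabla w_\theta|+|\nabla d|\le1+Cd$. Since $\phi''\le-3\phi'$ and $\phi'(\sigma)\le1-\sigma$ on $[0,1]$, it follows that on this set
$$\Delta\big(\delta\phi(d/\delta)\big)\le\phi'(d/\delta)\Big(C-\frac3{16\delta}\Big)\le0,\qquad|\nabla u_0^\theta|\le1+Cd-\frac d{4\delta}\le1.$$
Elsewhere the layer is constant. Thus $\theta\mapsto u_0^\theta$ is a continuous path in $\mathcal A$.

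On the round disc $D^0$, the datum $w_0/(2\rho)$ belongs to $\mathcal A$ and has $W'=2\Lambda\,\mathrm{Id}$. So it belongs to $\mathcal C$. The data in $\mathcal A$ with a given domain form a convex set, so a segment joins it to $u_0^0$.

For $\theta=1$ take $x_0=(2,0)$ and $y^\pm=(2\pm\rho/2,0)$. Then $u_0^1(y^\pm)\ge\frac3{16}\rho^4$, and $u_0^1\le5\lambda^2+\delta$ in $\overline{B_{2\lambda}(x_0)}$. The line $\xi=0$ meets $\overline{D^1}$ only where $|z|\le\rho\lambda<\lambda/2$. Choosing first $\lambda$ and then $\delta$ small gives $u_0^1\in\mathcal P$.
\end{proof}

\section{Type I solutions and the proof of the main result}
Theorem \ref{main} will follow from the next statement and a connectedness argument.

\begin{thm}\label{dich}
Let $u_0\in\mathcal A$, and suppose that
\begin{equation}\label{glob}
|D^2u|+|u_t|\le\frac{C_0}{\sqrt{T-t}}\quad\text{in $\Omega_t$, for all $t<T$}.
\end{equation}
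Then $u_0\in\mathcal C\cup\mathcal P$.
\end{thm}

\begin{proof}
Assume $u_0\notin\mathcal C$. Define
$$u_T=\lim_{t\to T}u(\cdot,t),\qquad K=\bigcap_{t<T}\overline{D_t},\qquad K_0=K\cap\{u_T=0\}.$$
The set $K$ is compact, connected and nonempty. By \eqref{glob},
\begin{equation}\label{drop}
0\le u(\cdot,t)-u_T\le2C_0\sqrt{T-t}.
\end{equation}
Likewise, a point of $\partial D_t$ moving with the normal velocity travels at most $2C_0\sqrt{T-t}$ after time $t$. Its path stays in $\overline{D_t}$ and converges to a point of $K$.

\emph{Step 1: profiles.} Let $x_0\in K_0$. We have $\operatorname{dist}(x_0,\partial D_t)\le2C_0\sqrt{T-t}$ for all $t$. Otherwise a fixed ball about $x_0$ would remain in $D_t$ up to time $T$, and the strong maximum principle would give $u_T(x_0)>0$.

Consider the rescaling \eqref{resc} in $\R^n$ with center $(x_0,T)$. By Propositions \ref{ext} and \ref{est}, every sequence $s_j\to\infty$ has a subsequence along which $\hat u(\cdot,s_j+\cdot)$ converges, locally smoothly up to the boundary. The function $\Theta_{x_0,T}$ is bounded below, since $\hat u\le2C_0+|y|$. So Proposition \ref{weiss} shows that the limit is independent of $s$, and is a profile $U$.

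The limit has $|\nabla U|\le1$, $\Delta U\le0$ and bounded higher derivatives, and its boundary has exterior tangent balls. As $x_0$ is off the axis, $U$ depends only on the two variables of the cross-section. Hence Theorem \ref{class} applies.

The third case of that theorem cannot occur. If it did, the connected set $D_t$, after rescaling, would converge as a whole along a sequence of times. Then $W'\ge c(T-t)^{-1/2}\,\mathrm{Id}$ at those times, and $u_0\in\mathcal C$.

We call $x_0\in K_0$ a \emph{flat point} if at least one of its profiles is $(y\cdot e)^+$. Otherwise all its profiles are strips, and we call it a \emph{neck point}. By \eqref{drop}, every neighborhood of a flat point contains points where $u_T>0$.

\emph{Step 2: there is a neck point.} We adapt White's argument \cite{Wh}. The function $|D^2u|^2$ is subcaloric. So by Corollary \ref{blow} there are $t_j\to T$ and $x_j\in\partial D_{t_j}$ with
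$$Q_j:=|D^2u(x_j,t_j)|=\max_{t\le t_j}\max_{\overline{\Omega_t}}|D^2u|\to\infty.$$
We may assume $x_j\to x_0$, and then $x_0\in K_0$.

Suppose that $x_0$ is flat. Then $\Theta_{x_0,T}(t)\to\frac12$ as $t\to T$. Given $\eta>0$, fix $t'<T$ with $\Theta_{x_0,T}(t')<\frac12+\eta$. For large $j$ we also have $\Theta_{x_j,t_j}(t')<\frac12+\eta$. By Proposition \ref{weiss}, $\Theta_{x_j,t_j}$ drops by less than $\eta$ on $[t',t_j)$.

By Propositions \ref{ext} and \ref{est}, the solutions $Q_ju(x_j+x/Q_j,t_j+t/Q_j^2)$ on $\R^n$ subconverge smoothly to a solution $w$ defined for $t\le0$. It satisfies $|D^2w|\le1$ and $|D^2w(0,0)|=1$. Since $\eta$ is arbitrary, Proposition \ref{weiss} shows that $w=\sqrt{-t}\,U(x/\sqrt{-t})$ for $t<0$. Then $|D^2U|\le\sqrt{-t}$ for every $t<0$. So $D^2w\equiv0$, a contradiction.

\emph{Step 3: every neck point disconnects $K$.} Let $x_0$ be a neck point. Its profiles form a compact family of strips containing the origin. So there is $R$ such that each of them lies in $\{|y\cdot e|<R/2\}$ for some unit vector $e$. For every fixed $R'$ and all $t$ close to $T$, the rescaled domain is smoothly close in $B_{R'}$ to one of these strips.

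Put $\ell(t)=R\sqrt{T-t}$ and $E_t=\overline{D_t}\setminus B_{\ell(t)}(x_0)$. For $t$ close to $T$, the circle $\partial B_{\ell(t)}(x_0)$ is transversal to $\partial D_t$. It meets the closed disc $\overline{D_t}$ in two arcs, which cut off the part inside the ball. Hence $E_t$ has exactly two components $E_t^+$ and $E_t^-$, one for each arm of the strip. By transversality they can be labeled continuously in $t$.

A point $y\in K\setminus\{x_0\}$ lies in $E_t$ as soon as $\ell(t)<|y-x_0|$, and its label is constant from then on. This splits $K\setminus\{x_0\}$ into two disjoint relatively open sets $K^+$ and $K^-$.

Neither set is empty. For $t$ close to $T$, choose a point of $\partial D_t\cap E_t^\pm$ at distance greater than $(R+2C_0)\sqrt{T-t}$ from $x_0$. Under the normal motion it stays in $\overline{D_t}$ and outside $B_{\ell(t)}(x_0)$, hence in $E_t^\pm$. Its limit belongs to $K^\pm$.

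\emph{Step 4: both sides of a neck survive.} Fix a neck point $x_0$. We use Moore's non-cut point theorem \cite[Theorem 6.6]{N}: if $K$ is a compact connected metric space, and $K\setminus\{x_0\}$ is the disjoint union of two nonempty open sets, then each of these sets contains a point whose removal leaves $K$ connected.

By Step 3, such a point is not a neck point. So it is a flat point or a point where $u_T>0$. As $K^\pm$ are relatively open and $\{u_T>0\}\subset K$, we find $y^\pm\in K^\pm$ with $u_T(y^\pm)>0$.

Take $t_1$ close to $T$ and $\lambda=2\ell(t_1)/\varepsilon$. Then (P1) holds because $\lambda\to0$ as $t_1\to T$. In $\overline{B_{2\lambda}(x_0)}$ the domain is close to a strip of width at most $\ell(t_1)$. So $|\nabla u|\le1$ gives $u\le\ell(t_1)<\varepsilon\lambda$ there, which is (P2). Finally $y^\pm\in E_{t_1}^\pm$ and $\ell(t_1)<\lambda/2$, which gives (P3). Thus $u_0\in\mathcal P$.
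\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{open}, the path in Proposition \ref{path} contains a datum outside $\mathcal C\cup\mathcal P$. Its solution has a finite maximal time $T$, and satisfies $u_t<0$ and $|\nabla u|\le1$, by Theorem \ref{shift}. By Theorem \ref{dich}, the bound \eqref{glob} fails for every $C_0$. Since $|u_t|\le\sqrt n\,|D^2u|$, there are $t_j\to T$ and $x_j\in\Omega_{t_j}$ with
$$\sqrt{T-t_j}\,|D^2u(x_j,t_j)|\to\infty.$$
At any limit point $x_0$ of $(x_j)$, the supremum in \eqref{typeI} is infinite for every $\delta>0$. Moving the initial time slightly forward makes the solution smooth on all of $[0,T)$.
\end{proof}

\end{document}
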